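\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\PA}{\textnormal{PA}}
\newcommand{\ZFC}{\textnormal{ZFC}}
\newcommand{\LPA}{\mathscr{L}_{\PA}}
\newcommand{\Def}{\textnormal{Def}}
\newcommand{\Cod}{\textnormal{Cod}}
\newcommand{\Sat}{\textnormal{Sat}}
\newcommand{\cf}{\textnormal{cf}}
\newcommand{\lcf}{\textnormal{lcf}}
\newcommand{\dpt}{\textnormal{dp}}
\newcommand{\hgt}{\textnormal{ht}}
\newcommand{\dom}{\textnormal{dom}}
\newcommand{\ran}{\textnormal{ran}}
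\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\tuple}[1]{\langle #1 \rangle}

\title{Satisfaction classes, cofinalities, and splendid extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A recursively saturated model $M$ of Peano Arithmetic is \emph{splendid} if it has two recursively saturated elementary end extensions such that every subset of $M$ coded in both is definable. All countable recursively saturated models are splendid. Garti obtained uncountable counterexamples from large cardinals and asked whether such assumptions are needed. We show in $\ZFC$ that the cofinality of a splendid model equals the coinitiality of its nonstandard part. For models of countable cofinality, and of any cardinality, this condition is also sufficient. When the two cardinals differ, we compute exactly how many extensions are needed in place of two. When they are equal and uncountable, we show that both splendid and non-splendid models occur. In particular, in every uncountable cardinality there are models which have recursively saturated elementary end extensions but are not splendid.
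\end{abstract}

\section{Introduction}

End extensions are one of the basic tools in the model theory of Peano Arithmetic, $\PA$. An elementary end extension $N$ of a model $M$ determines a family $\Cod(N/M)$ of subsets of $M$, namely the traces on $M$ of the sets definable in $N$. This family contains the family $\Def(M)$ of definable subsets of $M$. By the theorem of MacDowell and Specker \cite{ms}, as refined by Phillips \cite{phillips} and Gaifman \cite{gaifman}, one can always choose $N$ so that it contains nothing else. This is no longer possible if $N$ is to be recursively saturated, because such an extension codes a set which correctly evaluates all standard formulae.

For countable models there is a good substitute. Kaufmann \cite{kaufmann} proved that any given undefinable subset of a countable recursively saturated model can be left uncoded in some recursively saturated elementary end extension. Iterating this under $\diamondsuit$, he built a recursively saturated model all of whose classes are definable, and Shelah \cite{shelah} later eliminated $\diamondsuit$. In fact, two extensions suffice to omit all undefinable sets: every countable recursively saturated $M$ has recursively saturated elementary end extensions $N_0, N_1$ with
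\[
\Cod(N_0/M) \cap \Cod(N_1/M) = \Def(M),
\]
see \cite[Corollary 8.2.5]{ks}. Garti \cite{garti} calls such a pair splendid, and we apply the same word to a model which has one.

The countable theorem rests on a Baire category argument, and the problem of extending it to uncountable models was taken up in \cite{garti}. Some models, such as Kaufmann's, fail to be splendid for the vacuous reason that they have no recursively saturated elementary end extension at all. Garti showed that if $\kappa^+$ has the tree property and $2^\kappa < 2^{\kappa^+}$, then there is a non-splendid recursively saturated model of cardinality $\kappa$. Starting with large cardinals, he forced the existence of such models in prescribed successor cardinalities. He also found them, without forcing, below an ineffable cardinal. He then asked the following.
\begin{enumerate}
\item What is the consistency strength of the existence of a non-splendid model of cardinality $\aleph_1$ which is not a Kaufmann model?
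\item Can non-splendid models exist in all uncountable regular cardinalities simultaneously?
\item Is every model of strongly inaccessible cardinality splendid?\footnote{This question has a second part, on the existence of Kaufmann models at successors of inaccessibles, which we do not address.}
\item Is it consistent that all models of cardinality $\aleph_1$ are splendid?
\end{enumerate}

In this article, we answer these questions in $\ZFC$, using only models which do have recursively saturated elementary end extensions. Non-splendid models of this kind exist in every uncountable cardinality (Corollary \ref{cor_garti}). The obstruction can be read off the order type. Let $\cf(M)$ be the cofinality of $M$ and let $\lcf(M)$ be the coinitiality of $M \setminus \omega$. We show that every splendid model satisfies $\cf(M) = \lcf(M)$. If the two cardinals differ and $M$ has a recursively saturated elementary end extension, then exactly $\lcf(M)$ such extensions are needed to cut the commonly coded sets down to $\Def(M)$ (Corollary \ref{cor_necessary}). For models of countable cofinality we prove the converse, which gives a complete characterisation: such a model is splendid iff $\lcf(M) = \omega$ (Theorem \ref{th_countable}). Finally, for every uncountable regular $\kappa$ there are both splendid and non-splendid models with $\cf(M) = \lcf(M) = \kappa$ (Theorem \ref{th_spectrum}). Thus we determine exactly which pairs of cofinalities decide the matter.

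Our arguments go through inductive satisfaction classes. The method of building recursively saturated end extensions from restrictions of such a class is due to Schmerl \cite{schmerl}. Kossak and Kotlarski \cite{kk88,kk92} showed that on countable models these classes have many automorphic images, and that two of them may disagree arbitrarily close to the standard cut. We show that the latter cannot happen when $\cf(M) \neq \lcf(M)$. For the positive results we need two classes which stay independent when new parameters are added in a cofinal extension. We obtain them by counting types, a technique used in \cite[Section 5]{wcislo} and in an argument credited to Woodin in \cite{hy} to find two sentences with the same type and opposite truth values. Here the counting has to handle nonstandardly many sets at once, which is the purpose of Section \ref{sec_evasive}.

\section{Preliminaries}

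\subsection{Extensions of models}

Our references for models of $\PA$ and for the coding of syntax are \cite{kaye} and \cite{ks}.

\begin{convention}
By a model we mean a nonstandard model of $\PA$, in the language $\LPA$. End extensions are proper. Definability allows parameters, and it refers to $\LPA$ unless an expansion is indicated. An \df{$M$-finite} set or sequence is one which is coded by an element of $M$, and we identify it with its code.
\end{convention}

A set $X \subseteq M$ is a \df{class} if $X \cap [0,k)$ is $M$-finite for every $k \in M$. It is \df{inductive} if $(M,X)$ satisfies full induction or, equivalently, if every set in $\Def(M,X)$ is a class. For an elementary end extension $N$ of $M$, we put
\[
\Cod(N/M) = \set{Y \cap M}{Y \in \Def(N)}
\]
and we say that $N$ \df{codes} the members of this family. All of them are classes of $M$.

\begin{definition}
Let $M$ be recursively saturated. The \df{width} of $M$ is the least cardinality of a nonempty family $\mathscr{N}$ of recursively saturated elementary end extensions of $M$ such that
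\[
\bigcap_{N \in \mathscr{N}} \Cod(N/M) = \Def(M),
\]
provided that such a family exists. The model $M$ is \df{splendid} if its width is $2$.\footnote{The width is never $1$, by Lemma \ref{lem_basic}(2). In \cite{garti}, the two extensions are required to have cardinality $|M|$. This changes nothing, since each of them can be replaced with a recursively saturated elementary submodel of cardinality $|M|$ properly containing $M$.}
\end{definition}

\begin{definition}
By $\cf(M)$ we mean the least cardinality of a cofinal subset of $M$. The \df{lower cofinality} $\lcf(M)$ is the least cardinality of a coinitial subset of $M \setminus \omega$.
\end{definition}

Both are infinite regular cardinals, and end extensions do not change $\lcf$. We will use three classical results. The first two are Theorems 2.2.8 and 1.3.7 of \cite{ks}. For the third, see \cite[Theorems 15.7 and 15.8]{kaye}.

\begin{theorem}[MacDowell--Specker, Phillips, Gaifman] \label{th_conservative}
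If $S \subseteq M$ is inductive, then $(M,S)$ has an elementary end extension $(N,S')$ of the same cardinality which is \df{conservative}, i.e., $Y \cap M \in \Def(M,S)$ for all $Y \in \Def(N,S')$.
\end{theorem}

\begin{theorem}[Kotlarski, Schmerl] \label{th_cofinal}
If $M$ is a cofinal elementary extension of $K$ and $S \subseteq K$ is inductive, then there is a unique $\bar{S} \subseteq M$ with $(K,S) \preceq (M,\bar{S})$.
\end{theorem}

\begin{theorem}[Barwise--Schlipf, Ressayre] \label{th_resplendent}
Let $M$ be countable and recursively saturated. Every recursive theory in a finite extension of $\LPA$ which is consistent with the elementary diagram of $M$ holds in some recursively saturated expansion of $M$.
\end{theorem}

\subsection{Satisfaction classes}

We take $\neg$, $\vee$ and $\exists$ as primitive. The depth $\dpt(\phi)$ of a formula $\phi$ in the sense of $M$ is the maximal nesting of these symbols in $\phi$. We treat every $\alpha \in M$ as an assignment, which gives the variable $v_i$ the exponent of the $i$-th prime in $\alpha+1$. The assignment $\alpha[x/v]$ gives $v$ the value $x$ and agrees with $\alpha$ elsewhere. For $X \subseteq M$ and $e \in M$, let
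\[
X_{<e} = \set{\tuple{\phi,\alpha} \in X}{\phi \textnormal{ is a formula of $M$ and } \dpt(\phi) < e}.
\]

\begin{definition} \label{def_sat}
A set $S \subseteq M$ is a \df{$d$-satisfaction class} if $S = S_{<d}$ and the following hold for all $\alpha$ and all formulae $\phi$ of depth less than $d$.
\begin{enumerate}
\item If $\phi$ is atomic, then $\tuple{\phi,\alpha} \in S$ iff $\phi$ is true under $\alpha$.
\item If $\phi = \neg\psi$, then $\tuple{\phi,\alpha} \in S$ iff $\tuple{\psi,\alpha} \notin S$.
\item If $\phi = \psi_0 \vee \psi_1$, then $\tuple{\phi,\alpha} \in S$ iff $\tuple{\psi_0,\alpha} \in S$ or $\tuple{\psi_1,\alpha} \in S$.
\item If $\phi = \exists v\, \psi$, then $\tuple{\phi,\alpha} \in S$ iff $\tuple{\psi,\alpha[x/v]} \in S$ for some $x \in M$.
\end{enumerate}
An \df{inductive satisfaction class} is an inductive $d$-satisfaction class for some nonstandard $d$.
\end{definition}

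Let $\Sat_0(v_0)$ be $v_0 \neq v_0$. Let $\Sat_{n+1}(v_0)$ say that $v_0$ is a pair $\tuple{\phi,\alpha}$ with $\dpt(\phi) \leq n$ which satisfies the right-hand side of the relevant clause above, with $\Sat_n$ in place of $S$. The map $n \mapsto \Sat_n$ is primitive recursive, so $\Sat_e$ is a formula of $M$ for every $e \in M$. For standard $n$, the set $\Sat_n(M)$ defined by $\Sat_n$ is the unique $n$-satisfaction class on $M$, and it agrees with true satisfaction on standard formulae of depth less than $n$.

\begin{definition}
A set $X \subseteq M$ is \df{correct} if $X_{<n} = \Sat_n(M)$ for all $n \in \omega$.
\end{definition}

By Tarski's theorem, a correct set is not definable. Every inductive satisfaction class is a correct class. The next lemma collects well-known facts.

\begin{lemma} \label{lem_basic} \
\begin{enumerate}
\item If $S$ is an inductive satisfaction class on $M$, then $M$ is recursively saturated, and it has a recursively saturated elementary end extension $N$ with $\Cod(N/M) = \Def(M,S)$.
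\item Every recursively saturated elementary end extension of $M$ codes a correct class of $M$.
\item For every $\mu \geq |M|$, the model $M$ has an elementary extension of cardinality $\mu$ with an inductive satisfaction class. If $M$ is countable and recursively saturated, then it has an inductive satisfaction class $S$ such that $(M,S)$ is recursively saturated.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Recursive saturation follows by overspill in $(M,S)$. Take $(N,S')$ as in Theorem \ref{th_conservative}. Then $N$ is recursively saturated for the same reason, and $\Cod(N/M) \subseteq \Def(M,S)$. The other inclusion holds because the sets definable in $(N,S')$ are classes of $N$.

(2) Fix $b$ in the extension above $M$. Consider the type in a variable $c$ saying, for each $n \in \omega$, that $c_{<n}$ and $\Sat_n$ have the same elements below $b$. It is recursive and finitely satisfiable. If $c$ realises it, then $c \cap M$ is correct.

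(3) Consider the theory consisting of induction for a new predicate $S$ and the sentences ``$S_{<n}$ is an $n$-satisfaction class'' for $n \in \omega$. Each finite part holds in $(M,\Sat_n(M))$ for large $n$. In any model of the whole theory, overspill gives a nonstandard $d$ for which $S_{<d}$ is a $d$-satisfaction class. Now apply compactness or Theorem \ref{th_resplendent}.
\end{proof}

\begin{definition}
For $S \subseteq M$, a formula $\phi$ of $M$ and $\alpha \in M$, let
\[
S[\phi,\alpha] = \set{x \in M}{\tuple{\phi,\alpha[x/v_0]} \in S}.
\]
If $\dpt(\phi) < e$, we call this set an \df{$e$-section} of $S$.
\end{definition}

Sections of a class are classes. If $S$ is correct, then the definable sets are exactly the $n$-sections of $S$ for standard $n$.

\begin{lemma} \label{lem_least}
Let $S$ be an inductive satisfaction class on $M$. If $Z$ is an $e$-section of $S$ for all $e$ in a coinitial subset of $M \setminus \omega$, then $Z \in \Def(M)$.
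\end{lemma}

\begin{proof}
The set $Z$ is definable in $(M,S)$, so there is a least $e$ such that $Z$ is an $e$-section. This $e$ must be standard.
\end{proof}

The next lemma does not assume any induction for $S$.

\begin{lemma} \label{lem_sections}
Let $S$ be a $d$-satisfaction class on $M$ and let $\psi$ be a formula of $M$ with $\dpt(\psi) + j < d$ for all $j \in \omega$. Suppose that $S[\psi,\alpha] = Y$ for all $\alpha$. Then every set in $\Def(M,Y)$ is a $(\dpt(\psi)+j)$-section of $S$ for some $j \in \omega$.
\end{lemma}

\begin{proof}
Let $\theta$ be a standard formula with a predicate $P$ for $Y$, in which $v_0$ does not occur. Form $\theta^*$ by replacing each $P(t)$ with $\exists v_0 (v_0 = t \wedge \psi)$. By external induction on $\theta$, we have $\tuple{\theta^*,\alpha} \in S$ iff $\alpha$ satisfies $\theta$ in $(M,Y)$. Hence, if $\theta$ defines $Z$ in the variable $v_1$ with parameters supplied by $\alpha$, then $Z = S[\exists v_1 (v_1 = v_0 \wedge \theta^*), \alpha]$.
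\end{proof}

\section{Models with two different cofinalities}

In this section, we show that a model with $\cf(M) \neq \lcf(M)$ has essentially at most one inductive satisfaction class, and that no recursively saturated elementary end extension can omit all of its nonstandard restrictions.

\begin{definition}
An inductive satisfaction class $S$ on $M$ is \df{unavoidable} if for every correct class $X \subseteq M$ there is a nonstandard $e$ with $X_{<e} = S_{<e}$.
\end{definition}

\begin{theorem} \label{th_unavoidable}
Let $M$ be recursively saturated and let $\cf(M) \neq \lcf(M)$. If $M$ has a recursively saturated elementary end extension, then it has an inductive satisfaction class. Moreover, every inductive satisfaction class on $M$ is unavoidable.
\end{theorem}

The assumption on cofinalities enters only through a uniform version of overspill.

\begin{lemma} \label{lem_overspill}
Let $\cf(M) \neq \lcf(M)$. For each nonstandard $k \in M$, let $D_k$ be a definable set containing $\omega$.\footnote{The map $k \mapsto D_k$ need not be definable.} Then there is a nonstandard $d$ such that $[0,d] \subseteq D_k$ for cofinally many $k$.
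\end{lemma}

\begin{proof}
Let $\kappa = \cf(M)$ and $\lambda = \lcf(M)$. Fix an increasing cofinal sequence $(k_i)_{i<\kappa}$ of nonstandard elements. By overspill, there are nonstandard $d_i$ with $[0,d_i] \subseteq D_{k_i}$. If $\kappa < \lambda$, then the $d_i$ have a nonstandard lower bound $d$. If $\kappa > \lambda$, fix a coinitial $E \subseteq M \setminus \omega$ of cardinality $\lambda$. Each $d_i$ lies above an element of $E$. Since $\kappa$ is regular, a single $d \in E$ lies below $d_i$ for $\kappa$ many $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_unavoidable}]
We begin with the ``moreover'' part. Let $S$ be an inductive satisfaction class and $X$ a correct class. The set
\[
D_k = \set{n \in M}{X_{<n} \cap [0,k) = S_{<n} \cap [0,k)}
\]
is definable, because $X$ and $S$ are classes, and it contains $\omega$. For $d$ given by Lemma \ref{lem_overspill}, we get $X_{<d} = S_{<d}$.

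Now suppose that $M$ has a recursively saturated elementary end extension. By Lemma \ref{lem_basic}(2), it has a correct class $X$. Fix a nonstandard $k$. By collection and recursive saturation, there is $b_k \in M$ such that, for all $n \in \omega$ and all $\phi,\alpha < k$ with $\phi = \exists v\,\psi$,
\[
M \models \Sat_n(\tuple{\phi,\alpha}) \rightarrow \exists x < b_k \ \Sat_n(\tuple{\psi,\alpha[x/v]}).
\]
Let $D_k$ now be the set of $n<k$ with the following properties.
\begin{enumerate}
\item[(a)] Clauses 1--3 of Definition \ref{def_sat} hold in $X$ for all $\phi,\alpha<k$ with $\dpt(\phi)<n$.
\item[(b)] Let $\phi,\alpha<k$, $\dpt(\phi)<n$ and $\phi = \exists v\,\psi$. If $\tuple{\psi,\alpha[x/v]} \in X$ for some $x<k$, then $\tuple{\phi,\alpha} \in X$. If $\tuple{\phi,\alpha} \in X$, then $\tuple{\psi,\alpha[x/v]} \in X$ for some $x<b_k$.
\item[(c)] For all $\alpha,x<k$, we have $x \in X[\Sat_n,\alpha]$ iff $x \in X_{<n}$.
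\end{enumerate}
These conditions refer only to a bounded part of $X$, so $D_k$ is definable. It contains $\omega$, since $X$ is correct. Take $d$ as in Lemma \ref{lem_overspill}. By (a) and (b), $X_{<d}$ is a $d$-satisfaction class. By (c), $X[\Sat_n,\alpha] = X_{<n}$ for all $n \leq d$ and all $\alpha$.

By overspill, there is a nonstandard $e<d$ with $2\,\dpt(\Sat_e) < d$. Lemma \ref{lem_sections} shows that every set definable in $(M,X_{<e})$ is a section of $X_{<d}$, and therefore a class. Thus $X_{<e}$ is an inductive satisfaction class.
\end{proof}

An unavoidable class determines the width. The upper bound below is the argument by which undefinable sets are omitted in \cite{schmerl}.

\begin{proposition} \label{prop_width}
If $M$ has an unavoidable inductive satisfaction class $S$, then the width of $M$ is $\lcf(M)$. In fact, any fewer than $\lcf(M)$ recursively saturated elementary end extensions of $M$ code a common inductive satisfaction class.
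\end{proposition}

\begin{proof}
Let $N_i$, $i \in I$, be such extensions, where $|I| < \lcf(M)$. Each $N_i$ codes a correct class, so it codes $S_{<e_i}$ for some nonstandard $e_i$. There is a nonstandard $e$ below all the $e_i$. Then every $N_i$ codes $S_{<e}$, which is undefinable.

For the upper bound, let $S$ be a $d$-satisfaction class and let $E \subseteq [0,d] \setminus \omega$ be coinitial and of cardinality $\lcf(M)$. For $e \in E$, Lemma \ref{lem_basic}(1) gives an extension $N_e$ with $\Cod(N_e/M) = \Def(M,S_{<e})$. Suppose that $Z$ is coded in all of them, and let $m \leq d$ be nonstandard. Every standard $e$ satisfies
\[
2\,\dpt(\Sat_e) < m \quad \textnormal{and} \quad \forall \alpha \ \ S[\Sat_e,\alpha] = S_{<e}.
\]
By overspill in $(M,S)$, so does some $e \in E$. Since $Z \in \Def(M,S_{<e})$, Lemma \ref{lem_sections} shows that $Z$ is an $m$-section of $S$. As $m$ was arbitrary, $Z$ is definable by Lemma \ref{lem_least}.
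\end{proof}

\begin{corollary} \label{cor_necessary}
Every splendid model satisfies $\cf(M) = \lcf(M)$. If $M$ is recursively saturated, $\cf(M) \neq \lcf(M)$, and $M$ has a recursively saturated elementary end extension, then the width of $M$ is $\lcf(M)$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{th_unavoidable} and Proposition \ref{prop_width}, and recall that $\lcf(M)$ is infinite.
\end{proof}

For instance, if $\kappa$ is uncountable and regular, then no $\kappa$-like model is splendid: it has cofinality $\kappa$, while its proper initial segments have cardinality less than $\kappa$.

\section{Models of countable cofinality}

We now prove that in countable cofinality there is no other obstruction.

\begin{theorem} \label{th_countable}
Let $M$ be a recursively saturated model of any cardinality with $\cf(M) = \omega$. Then $M$ is splendid iff $\lcf(M) = \omega$. If $\lcf(M) > \omega$, then the width of $M$ is $\lcf(M)$.
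\end{theorem}

The plan is to build two satisfaction classes on a countable cofinal submodel and to lift them by Theorem \ref{th_cofinal}. The lifted classes define sets from new parameters. To control these, we isolate a property which deals with all parameters below a given bound at once.

For a parameter-free formula $\xi(u,x)$ of $\LPA$ with one extra predicate, and for $S \subseteq K$, we write $\xi^S_u = \set{x \in K}{(K,S) \models \xi(u,x)}$. Every set in $\Def(K,S)$ is of this form.

\begin{definition}
Let $T,S$ be inductive satisfaction classes on $K$. We say that $T$ is \df{separated} from $S$ if for all formulae $\xi,\eta$, all $c \in K$ and all nonstandard $e \in K$, there is $k \in K$ such that for all $u,v<c$:
\[
\textnormal{if } \xi^T_u \cap [0,k) = \eta^S_v \cap [0,k), \textnormal{ then } \xi^T_u \textnormal{ is an $e$-section of } T.
\]
\end{definition}

\begin{lemma} \label{lem_transfer}
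Let $T$ be separated from $S$ on $K$. Suppose that $K \preceq M$, that $K$ is cofinal in $M$, and that $K \setminus \omega$ is coinitial in $M \setminus \omega$. Then $M$ is splendid.
\end{lemma}

\begin{proof}
Let $\bar{T},\bar{S} \subseteq M$ be given by Theorem \ref{th_cofinal}. They are inductive satisfaction classes. By Lemma \ref{lem_basic}(1), it suffices to show that every $Z \in \Def(M,\bar{T}) \cap \Def(M,\bar{S})$ is definable in $M$.

Write $Z = \xi^{\bar{T}}_{u_0} = \eta^{\bar{S}}_{v_0}$ and pick $c \in K$ above $u_0$ and $v_0$. Let $e \in K$ be nonstandard and let $k \in K$ be given by separation. The following objects are $K$-finite:
\begin{gather*}
p = (\xi^T_u \cap [0,k))_{u<c}, \qquad q = (\eta^S_v \cap [0,k))_{v<c}, \\
D = \set{u<c}{\xi^T_u \textnormal{ is an $e$-section of } T}.
\end{gather*}
The arithmetical statement $\forall u,v<c \ (p_u = q_v \rightarrow u \in D)$ holds in $K$, and hence in $M$. Since $(K,T) \preceq (M,\bar{T})$, the elements $p$ and $D$ satisfy the same definitions in $(M,\bar{T})$. Likewise, $q$ satisfies its definition in $(M,\bar{S})$. So in $M$ we have $p_{u_0} = Z \cap [0,k) = q_{v_0}$. It follows that $u_0 \in D$, i.e., $Z$ is an $e$-section of $\bar{T}$. This holds for all nonstandard $e \in K$, so Lemma \ref{lem_least} applies.
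\end{proof}

We will take $T$ to be the image of $S$ under an automorphism built in stages. The next definition describes what has to be done at a single stage.

\begin{definition}
Let $U$ be a $K$-finite set. An \df{array} $\rho$ on $U$ consists of a \df{height} $\hgt(\rho) \in K$ and a $K$-finite family of \df{rows} $\rho(u) \subseteq [0,\hgt(\rho))$, $u \in U$.

Let $S$ be an inductive satisfaction class on $K$. A \df{task} is a tuple $t = (\xi,\eta,b,c,e)$, where $\xi,\eta$ are formulae as above, $b,c,e \in K$, and $e$ is nonstandard. We use the following notation.
\begin{itemize}
\item $U_t$ is the $K$-finite set $\set{u<b}{\xi^S_u \textnormal{ is not an $e$-section of } S}$.
\item $A_t(k)$ is the array of height $k$ on $U_t$ with rows $\xi^S_u \cap [0,k)$.
\item An array $\rho$, on any index set, \df{misses} $t$ if none of its rows is equal to $\eta^S_v \cap [0,\hgt(\rho))$ for any $v<c$.
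\item A partial map $g$ from $K$ to $K$ \df{fulfils} $t$ if, for some $k$, the element $g(A_t(k))$ is defined and is an array which misses $t$.
\end{itemize}
\end{definition}

The element $U_t$, the function $A_t$ and the property of missing $t$ are definable in $(K,S)$ from $b,c,e$. Hence a task, once fulfilled, remains fulfilled if we extend $g$ or pass to an elementary extension of $(K,S)$.

\begin{lemma} \label{lem_automorphism}
If an automorphism $f$ of $K$ fulfils all tasks, then the image $T$ of $S$ under $f$ is separated from $S$.
\end{lemma}

\begin{proof}
Since $f$ is an isomorphism from $(K,S)$ to $(K,T)$, the set $T$ is an inductive satisfaction class. Given $\xi,\eta,c,e$, let $t = (\xi,\eta,f^{-1}(c),c,f^{-1}(e))$ and let $k$ witness that $f$ fulfils $t$. The array $f(A_t(k))$ is indexed by those $u<c$ for which $\xi^T_u$ is not an $e$-section of $T$, and its rows are $\xi^T_u \cap [0,f(k))$. It misses $t$, so $f(k)$ is as required.
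\end{proof}

Below, an \df{elementary map} is a partial map from $K$ to $K$ which preserves $\LPA$-formulae. It need not preserve $S$.

\begin{lemma}[Fulfilling a task] \label{lem_task}
Let $S$ be an inductive satisfaction class on $K$, let $t = (\xi,\eta,b,c,e)$ be a task, and let $g$ be an elementary map with $U_t \in \dom(g)$ and $c \in \ran(g)$. Then the following set of formulae in the variables $k,\rho$ is finitely satisfiable in $(K,S)$:
\begin{itemize}
\item ``$\rho$ is an array which misses $t$'';
\item $\theta(A_t(k),\bar{a}) \leftrightarrow \theta(\rho,g(\bar{a}))$, for all $\LPA$-formulae $\theta$ and all tuples $\bar{a}$ from $\dom(g)$.
\end{itemize}
\end{lemma}

If $k,\rho$ realise this type, then extending $g$ by $A_t(k) \mapsto \rho$ gives an elementary map which fulfils $t$. The proof of the lemma is combinatorial and independent of the rest of the argument, so we give it separately in Section \ref{sec_evasive}.

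\begin{proof}[Proof of Theorem \ref{th_countable}]
By the L\"owenheim--Skolem argument, every countable subset of $M$ lies in a countable recursively saturated $K \preceq M$. Choose such a $K$ cofinal in $M$. If $\lcf(M) = \omega$, make sure also that $K \setminus \omega$ is coinitial in $M \setminus \omega$. By Lemma \ref{lem_basic}(3), there is an inductive satisfaction class $S$ on $K$ such that $(K,S)$ is recursively saturated.

By Theorem \ref{th_cofinal} and Lemma \ref{lem_basic}(1), $M$ has a recursively saturated elementary end extension. So the case $\lcf(M) > \omega$ is covered by Corollary \ref{cor_necessary}.

Suppose that $\lcf(M) = \omega$. By recursive saturation, a finite elementary map on $K$ can be extended so that its domain, or its range, contains any given element. It can also be extended to a finite elementary map which fulfils any given task $t$. Indeed, first put $U_t$ in the domain and $c$ in the range. The type from Lemma \ref{lem_task} is then recursive and has finitely many parameters, so it is realised in $(K,S)$.

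There are countably many elements and tasks. In $\omega$ steps we therefore obtain an automorphism of $K$ which fulfils all tasks. By Lemmas \ref{lem_automorphism} and \ref{lem_transfer}, $M$ is splendid.
\end{proof}

\section{Models with prescribed cofinalities}

We next show that Corollary \ref{cor_necessary} and Theorem \ref{th_countable} are optimal. They account for all the cases in which $\cf(M)$ and $\lcf(M)$ decide whether $M$ is splendid.

\begin{theorem} \label{th_spectrum}
Let $M_0$ be a model, let $\kappa,\lambda$ be infinite regular cardinals, and let $\mu \geq |M_0| + \kappa + \lambda$. Consider the elementary extensions $M$ of $M_0$ which have an inductive satisfaction class and satisfy
\[
|M| = \mu, \qquad \cf(M) = \kappa, \qquad \lcf(M) = \lambda.
\]
\begin{enumerate}
\item One of them is splendid iff $\kappa = \lambda$.
\item One of them is not splendid iff at least one of $\kappa,\lambda$ is uncountable. In that case, one of them has width $\lambda$.
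\end{enumerate}
\end{theorem}

The second part uses Schmerl's method \cite{schmerl} of building models with few classes. We include the short argument.

\begin{lemma} \label{lem_chain}
Let $\kappa$ be uncountable and regular. Let $(K_i,S_i)_{i \leq \kappa}$ be a continuous chain of models with inductive satisfaction classes, in which each $(K_{i+1},S_{i+1})$ is a conservative elementary end extension of $(K_i,S_i)$. Then $S_\kappa$ is unavoidable.
\end{lemma}

\begin{proof}
Let $X$ be a correct class of $K_\kappa$. For $i<\kappa$, the set $X \cap K_i$ is coded in $K_{i+1}$, so it is defined in $(K_i,S_i)$ by some formula $\theta_i(x,a_i)$. If $i$ is a limit ordinal, then $a_i \in K_j$ for some $j<i$. By Fodor's lemma, there are an unbounded $W \subseteq \kappa$, a formula $\theta$, and $j < \min W$ such that $\theta_i = \theta$ and $a_i \in K_j$ for all $i \in W$.

Let $i<i'$ be in $W$. By elementarity, both $\theta(x,a_i)$ and $\theta(x,a_{i'})$ define $X \cap K_i$ in $(K_i,S_i)$. Hence they are equivalent there, and so also in $(K_\kappa,S_\kappa)$. It follows that either of them defines $X$ in $(K_\kappa,S_\kappa)$. Overspill in this structure now gives a nonstandard $e$ with $X_{<e} = (S_\kappa)_{<e}$.
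\end{proof}

\begin{proof}[Proof of Theorem \ref{th_spectrum}]
The implications from left to right are Corollary \ref{cor_necessary} and Theorem \ref{th_countable}. For the converses, we start with an elementary extension of $M_0$ of cardinality $\mu$ with an inductive satisfaction class. All the extensions below are elementary in the language with this class, and all have cardinality $\mu$.

(1) Let $\kappa = \lambda$. Suppose that we have a structure $(K,S)$ and an elementary map $g$ on $K$. By compactness and Lemma \ref{lem_task}, after passing to an elementary extension we can extend $g$ so as to put a given element in its domain or range, or to fulfil a given task. Doing this $\mu$ times, and using compactness once more, we get $(K',S') \succeq (K,S)$ and an elementary map $g' \supseteq g$ such that:
\begin{itemize}
\item $K \subseteq \dom(g') \cap \ran(g')$;
\item $g'$ fulfils all tasks with parameters from $K$;
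\item $K'$ has an element above $K$, and a nonstandard element below all of $K \setminus \omega$.
\end{itemize}
Starting with the empty map, iterate this operation $\kappa$ times, taking unions at limit stages. The resulting model $M$ satisfies $\cf(M) = \lcf(M) = \kappa$, and the union of the maps is an automorphism which fulfils all tasks. By Lemma \ref{lem_automorphism} and Lemma \ref{lem_transfer} with $K = M$, the model $M$ is splendid.

(2) First form a chain of length $\lambda$, adding at each step a nonstandard element below all the earlier ones. Its union has lower cofinality $\lambda$. Then apply Theorem \ref{th_conservative} $\kappa$ times, taking unions at limit stages. This gives $(M,S)$ with $\cf(M) = \kappa$ and $\lcf(M) = \lambda$. The class $S$ is unavoidable, by Lemma \ref{lem_chain} if $\kappa > \omega$, and by Theorem \ref{th_unavoidable} if $\kappa = \omega < \lambda$. By Proposition \ref{prop_width}, the width of $M$ is $\lambda$.
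\end{proof}

The following corollary answers the four questions from the introduction. The statement in the first has no strength beyond $\ZFC$, the situation described in the second always obtains, and the answers to the last two are negative.

\begin{corollary} \label{cor_garti}
Every uncountable model $M_0$ has an elementary extension $M$ of the same cardinality which is recursively saturated, has recursively saturated elementary end extensions, and is not splendid. If $M_0$ has a recursively saturated elementary end extension, then $M$ can be chosen to be an end extension of $M_0$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{th_spectrum}(2) and Lemma \ref{lem_basic}(1).

For the second, let $N$ be a recursively saturated elementary end extension of $M_0$ with $|N| = |M_0|$. Take a countable recursively saturated $K \preceq N$ with an element above $M_0$, and let $K_0$ be the initial segment of $N$ in which $K$ is cofinal. By Gaifman's splitting theorem \cite[Chapter 7]{kaye}, we have $K \preceq K_0 \preceq N$. So $K_0$ is an elementary end extension of $M_0$, and it has an inductive satisfaction class by Lemma \ref{lem_basic}(3) and Theorem \ref{th_cofinal}. Now form a chain as in Lemma \ref{lem_chain} with $\kappa = \omega_1$, preserving cardinality, and apply Proposition \ref{prop_width} to its union.
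\end{proof}

When the two cofinalities are equal and uncountable, our examples realise only the two extreme values of the width. We do not know whether there are others.

\begin{question}
Is there a model with $\cf(M) = \lcf(M) > \omega$ whose width lies strictly between $2$ and $\lcf(M)$?
\end{question}

\section{Evasive sets of arrays} \label{sec_evasive}

It remains to prove Lemma \ref{lem_task}. The difficulty is that the map $g$ does not preserve $S$, so we cannot pull the sets $\eta^S_v$ back along $g$ and diagonalise against them. Instead, we find a single $K$-finite set of arrays which can be used against any $c$ sets whatsoever. The existence of such a set is an arithmetical statement, and so it is preserved by $g$.

\begin{definition}
Let $U$ be $K$-finite and let $c \in K$. A $K$-finite set $F$ of arrays on $U$ is \df{$c$-evasive} if for every $K$-finite sequence $(y_v)_{v<c}$ of $K$-finite sets there is $\rho \in F$ such that
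\[
\rho(u) \neq y_v \cap [0,\hgt(\rho)) \quad \textnormal{for all } u \in U \textnormal{ and all } v<c.
\]
\end{definition}

This property of $F,U,c$ is expressed by an $\LPA$-formula.

\begin{lemma} \label{lem_evasive}
Let $S \subseteq K$ be inductive and let $U$ be $K$-finite. Let $(X_u)_{u \in U}$ be a family of sets, uniformly definable in $(K,S)$, none of which is definable in $K$. Let $A(k)$ be the array of height $k$ on $U$ with rows $X_u \cap [0,k)$. Suppose that $\chi(x)$ is an $\LPA$-formula with parameters such that $K \models \chi(A(k))$ for cofinally many $k$. Then for every $c \in K$ there is a $c$-evasive set of arrays on $U$, all of which satisfy $\chi$.
\end{lemma}

\begin{proof}
All arrays in this proof are on $U$. We say that $\rho$ \df{extends} $\sigma$ if $\hgt(\sigma) \leq \hgt(\rho)$ and $\sigma(u) = \rho(u) \cap [0,\hgt(\sigma))$ for all $u \in U$. Two arrays \df{split at} $u$ if their $u$-th rows disagree at some point below both heights. Let $P$ be the set of arrays which have an extension satisfying $\chi$. It is definable in $K$ and contains every $A(k)$.

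For $s \in K$, an \df{$s$-ladder} is a $K$-finite sequence $(G_i)_{i \leq s}$ of $K$-finite sets of arrays such that:
\begin{itemize}
\item $G_0 \subseteq P$;
\item if $i<s$, $\sigma \in G_{i+1}$ and $u \in U$, then $\sigma$ has two extensions in $G_i$ which split at $u$.
\end{itemize}
Let $R(\sigma,s)$ say that $\sigma \in G_s$ for some $s$-ladder. The point of using ladders is that $R$ is a single $\LPA$-formula with parameters, even though $s$ may be nonstandard. We will use the following property of $R$.
\begin{itemize}
\item[$(*)$] Suppose that for every $u \in U$ the array $\sigma$ has two extensions which split at $u$ and satisfy $R(\cdot,s)$. Then $R(\sigma,s+1)$ holds.
\end{itemize}
Indeed, by collection we can choose a $K$-finite family of witnessing $s$-ladders. Their levelwise union is an $s$-ladder, and we put $\{\sigma\}$ on top of it.

We claim that $R(A(k),s)$ holds for all $k,s \in K$. We argue by induction on $s$ in $(K,S)$. For $s = 0$, the claim says that $A(k) \in P$. Suppose that it holds for $s$, but $R(A(k),s+1)$ fails for some $k$. By $(*)$, there is $u \in U$ such that no two extensions of $A(k)$ satisfying $R(\cdot,s)$ split at $u$. By the induction hypothesis, all the arrays $A(k')$ with $k' \geq k$ are among these extensions. Therefore, for all $x \in K$,
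\[
x \in X_u \quad \textnormal{iff} \quad K \models \exists \rho \ \big( \rho \textnormal{ extends } A(k) \wedge R(\rho,s) \wedge x \in \rho(u) \big).
\]
Here $A(k)$, $s$ and $u$ are just parameters from $K$. So $X_u$ is definable in $K$, contrary to the assumption. This proves the claim.

Now let $s = |U| \cdot c$, computed in $K$, and fix an $s$-ladder with $A(0) \in G_s$. For each member of $G_0$, take its least extension satisfying $\chi$, and let $F$ be the $K$-finite set of these extensions. We check that $F$ is $c$-evasive.

Let $(y_v)_{v<c}$ be given. Working in $K$, enumerate $U \times [0,c)$ as $(u_i,v_i)_{i<s}$. We define arrays $\sigma_i \in G_{s-i}$ by recursion in $K$, starting with $\sigma_0 = A(0)$. For $i<s$, the array $\sigma_i$ has two extensions in $G_{s-i-1}$ which split at $u_i$. The $u_i$-th row of at least one of them disagrees with $y_{v_i}$ at a point below its height. Let $\sigma_{i+1}$ be the least extension of $\sigma_i$ in $G_{s-i-1}$ with this property. Such disagreements persist in all further extensions. Since $\sigma_s \in G_0$, it has an extension in $F$, and this extension is as required.
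\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_task}]
Fix finitely many $\LPA$-formulae $\theta_1(x,\bar{a}), \ldots, \theta_m(x,\bar{a})$ with $\bar{a}$ from $\dom(g)$. We may assume that $\bar{a}$ includes $U_t$ and $c' = g^{-1}(c)$. There are only $2^m$ ways to assign truth values to these formulae, so one of them is realised by $A_t(k)$ for cofinally many $k$. Let $\chi(x,\bar{a})$ be the conjunction of the $\theta_i$ and their negations which describes it, and fix $k$ with $K \models \chi(A_t(k),\bar{a})$.

Since $e$ is nonstandard, every definable set is an $e$-section of $S$. Hence none of the sets $\xi^S_u$ with $u \in U_t$ is definable in $K$. By Lemma \ref{lem_evasive}, there is a $c'$-evasive set of arrays on $U_t$, all of which satisfy $\chi(x,\bar{a})$. This is an $\LPA$-statement about $\bar{a}$, and $g$ is elementary. So there is a $c$-evasive set $F$ of arrays on $g(U_t)$, all of which satisfy $\chi(x,g(\bar{a}))$.

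Let $h \in K$ bound the heights of the arrays in $F$. The sequence $(\eta^S_v \cap [0,h))_{v<c}$ is $K$-finite, because $S$ is inductive. Applying evasiveness to it, we find $\rho \in F$ which misses $t$. Since $\chi(A_t(k),\bar{a})$ and $\chi(\rho,g(\bar{a}))$ both hold, we have $\theta_i(A_t(k),\bar{a}) \leftrightarrow \theta_i(\rho,g(\bar{a}))$ for $i = 1, \ldots, m$. Thus $k$ and $\rho$ satisfy the given finite part of the type.
\end{proof}

\end{document}
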